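\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\sg}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\tq}{\mathsf{t}_{\mathfrak q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
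{\LARGE\bf Completeness of the low-temperature spectrum of the\\[3pt] quantum transfer matrix of the massless XXZ chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The correlation lengths of a quantum spin chain at temperature $T$ are set by the sub-dominant eigenvalues of its quantum transfer matrix. For the massless XXZ chain in a magnetic field, Faulmann, G\"ohmann and Kozlowski constructed a family of such eigenvalues at low $T$ and conjectured that all others are negligible. We prove this for $0<\Delta<1$ with $\arccos(\Delta)/\pi$ irrational, allowing, as one must, the number of excitations to grow as $T\to0$. Every eigenvalue whose ratio to the dominant one stays away from zero is a particle-hole excitation without strings, has multiplicity one, and obeys an explicit asymptotic formula. Nothing is assumed about its Bethe roots. It follows that the top of the actual spectrum is, multiplicities included, that of the compactified free Boson, and that the thermal form factor series is an asymptotic expansion in the distance of every static two-point function. The proof realises a sequence of fused transfer matrices as commuting completely positive maps. The resulting inequalities, together with the fusion relations, force every large eigenvalue to have the same limiting distribution of Bethe roots.
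\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The XXZ chain at finite temperature}

The periodic XXZ chain on an even number $L$ of sites has the Hamiltonian
\begin{equation}
\mathsf H=J\sum_{a=1}^{L}\bigl\{\sg^x_a\sg^x_{a+1}+\sg^y_a\sg^y_{a+1}+\Delta(\sg^z_a\sg^z_{a+1}+1)\bigr\}-\frac h2\sum_{a=1}^L\sg^z_a ,\qquad \Delta=\cos\zeta .
\end{equation}
Unless stated otherwise we assume
\begin{equation}\label{regime}
J>0,\qquad 0<\zeta<\pi/2,\qquad \zeta/\pi\notin\mathbb Q,\qquad 0<h<4J(1+\Delta).
\end{equation}
This is the part of the massless regime studied in \cite{FGK}.

A Trotter decomposition \cite{Su} expresses the partition function as
$\tr\e^{-\mathsf H/T}=\lim_{N\to\infty}\tr\tq(0)^L$. The quantum transfer matrices $\tq(\xi)$ act on $(\Cx^2)^{\otimes2N}$ and commute with one another \cite{Kl}; their definition is recalled in Section~\ref{s:fused}. By an \emph{eigenvalue} we mean a function $\La(\xi)$ by which this family acts on a common eigenvector. Its \emph{multiplicity} is the dimension of the joint generalised eigenspace.

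The eigenvalue $\La_{\max}$ of largest modulus at $\xi=0$ gives the free energy. The others are expected to give the correlation functions through the thermal form factor series \cite{DGK},
\begin{equation}\label{tff}
\langle\mathsf O\,\mathsf O'_j\rangle_T=\sum_kA_k\bigl(\La_k(0)/\La_{\max}(0)\bigr)^j ,
\end{equation}
where $\mathsf O'_j$ is the local observable $\mathsf O'$ translated by $j$ sites. Individual eigenvalues can be computed from the non-linear integral equations of Kl\"umper \cite{Kl} and of Destri and de Vega \cite{DdV}. At high temperature this method was made rigorous in \cite{GGKS}.

\subsection{The low-temperature conjectures}

Conformal field theory predicts the spectrum of $\tq(0)$ near its top \cite{Ca,Af,BCN}. The numbers $\ln|\La_{\max}(0)/\La_k(0)|$ that are of order $T$ should be $2\pi T/v_F$ times the scaling dimensions of a free Boson, $v_F$ being the Fermi velocity.

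Faulmann, G\"ohmann and Kozlowski \cite{FGK} proved one inclusion. They constructed solutions of the Bethe equations with a bounded number of particles and holes, showed that these give eigenvectors, and found the conformal dimensions among the eigenvalues. They also excluded strings within a class of solutions. That class is defined by hypotheses: the auxiliary function is assumed close to the dressed energy, and the particles and holes are assumed bounded in number and separated from each other and from certain singular points.

The matrix has $4^N$ eigenvalues and $N\to\infty$, so this leaves open whether other eigenvalues are as large or larger. It is conjectured in \cite{FGK} that the particle-hole solutions are ``physically complete'', meaning that every other eigenvalue is negligible. Without such a statement the computed numbers are not known to be the correlation lengths of the chain, and \eqref{tff} cannot be truncated. Algebraic completeness theorems \cite{TV} count the solutions of the Bethe equations but do not say which of them give large eigenvalues. Variational arguments are not available, since $\tq(0)$ has complex eigenvalues.

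Recently, convergence of the six-vertex height function to the Gaussian free field was proved in \cite{DKLM,OAI}, and polynomial bounds on ground state correlations of the chain in \cite{Ry}. These works concern zero field and zero temperature and do not address the spectrum of $\tq$.

\subsection{The conjectures in the light of the present work}

A \emph{label} is a quadruple $I=(s,m,\nu^+,\nu^-)$ of two integers and two partitions; $\emptyset$ denotes the trivial label. Let $v_F$, $p_F$ and $\cZ$ be the Fermi velocity, the Fermi momentum and the dressed charge at the Fermi point, see Section~\ref{s:lin}. Put
\begin{equation}
|I|=s^2+m^2+|\nu^+|+|\nu^-|,\qquad
\Delta_\pm(I)=\frac12\Bigl(m\cZ\mp\frac{s}{2\cZ}\Bigr)^2+|\nu^\pm| .
\end{equation}
The pairs $(\Delta_+,\Delta_-)$ are the conformal weights of the compactified free Boson, listed with their multiplicities.

\begin{theorem}\label{t:cft}
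Let $x>0$ differ from all the numbers $\Delta_+(I)+\Delta_-(I)$. There is $T_0>0$ such that the following holds for $T<T_0$ and all even $N\ge T^{-4}$. The matrix $\tq(0)$ has a unique eigenvalue $\La_{\max}(0)$ of largest modulus, which is positive and simple. The eigenvalues with $|\La(0)|\ge\e^{-2\pi Tx/v_F}\La_{\max}(0)$ all have multiplicity one and are in bijection with the labels such that $\Delta_++\Delta_-<x$. The ratios $r_I=\La_I/\La_{\max}$ satisfy
\begin{align}
\ln r_I(0)&=\i\pi s+2\i mp_F-\frac{2\pi T}{v_F}(\Delta_++\Delta_-)+\mathrm O(T^2)\mod 2\pi\i,\label{cft1}\\
2J\sin\zeta\,(\ln r_I)'(0)&=\i hs-2\pi T(\Delta_+-\Delta_-)+\mathrm O(T^2).\label{cft2}
\end{align}
\end{theorem}

This follows from Theorem~\ref{t:main} below, which describes the much larger set of eigenvalues with $|\La(0)|\ge\varrho\La_{\max}(0)$, for any fixed $\varrho>0$. The same theorem justifies \eqref{tff} for the infinite chain.

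\begin{theorem}\label{t:corr}
For each $\varrho\in\,]0,1[$ there are $B,T_0>0$ such that the following holds for $T<T_0$. The free energy per site is $-T\lim_N\ln\La_{\max}(0)$. The limits $r_I^\infty=\lim_Nr_I(0)$ exist for $T|I|\le B$. For all local observables $\mathsf O,\mathsf O'$ there are constants $A_I$ such that, as $j\to+\infty$,
\begin{equation}
\lim_{L\to\infty}\frac{\tr[\e^{-\mathsf H/T}\mathsf O\,\mathsf O'_j]}{\tr\e^{-\mathsf H/T}}
=\sum_{T|I|\le B}A_I\,(r_I^\infty)^j+\mathrm O(\varrho^j).
\end{equation}
\end{theorem}

In particular the non-degeneracy of $\La_{\max}$ and the exchange of the limits in $L$ and $N$, which are assumed in \cite{FGK}, hold at low temperature.

\subsection{The method}

The difficulty is to locate the Bethe roots of an eigenvalue about which one knows only that $|\La(0)|$ is large. We proceed in three steps.

\begin{itemize}
\item[i)] The continued fraction of $\zeta/\pi$ selects a sequence of fused transfer matrices. In a suitable basis they are completely positive maps, so each of their eigenvalues is dominated by the Perron--Frobenius one. The domination extends to a strip around the real axis.
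\item[ii)] As $T\to0$, the functions $T\ln|\cdot|$ of the fused eigenvalues have subharmonic limits. A large value at the single point $\xi=0$ is a case of equality in the maximum principle. The fusion relations carry this equality along the whole sequence and finally determine the limit of Baxter's function $Q$.
\item[iii)] The quantum Wronskian turns this macroscopic information into a statement about every single root. The auxiliary function then lies in a ball in which the Bethe equations are uniquely solvable.
\end{itemize}

Several ingredients are known. The fusion relations along the continued fraction are those of Kuniba, Sakai and Suzuki \cite{KSS}. The positivity condition on the representations goes back to \cite{TS,KR}. Completely positive transfer operators are standard for finitely correlated states \cite{FNW}. The low-temperature expansion in Section~\ref{s:ph} follows \cite{FGK}; we redo it because the number of excitations must be allowed to grow. What is new is the use of positivity and fusion to control arbitrary eigenvalues.

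Section~\ref{s:main} states the main theorem. Section~\ref{s:fused} treats the fused transfer matrices and step i). Section~\ref{s:ph} constructs the particle-hole solutions. Sections~\ref{s:rig} and~\ref{s:comp} carry out steps ii) and iii), and Section~\ref{s:corr} deals with correlation functions. An appendix lists the facts on subharmonic functions that we use.

\section{Main results}\label{s:main}

\subsection{Auxiliary linear integral equations}\label{s:lin}

Define
\[
\theta(\la)=\i\ln\frac{\sinh(\i\zeta+\la)}{\sinh(\i\zeta-\la)},\qquad
p_0(\la)=\i\ln\frac{\sinh(\frac{\i\zeta}2+\la)}{\sinh(\frac{\i\zeta}2-\la)},\qquad
\ve_0=h-2J\sin\zeta\;p_0' .
\]
The functions $\theta$ and $p_0$ are odd and holomorphic for $|\Im\la|<\zeta$ and $|\Im\la|<\zeta/2$ respectively. Let $K=\theta'/2\pi$ and $\mathsf Kf(\la)=\int_{-q}^qK(\la-\la')f(\la')\,\dd\la'$. The dressed energy, momentum, charge and phase solve
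\[
\ve+\mathsf K\ve=\ve_0,\qquad p'+\mathsf Kp'=p_0',\qquad Z+\mathsf KZ=1,\qquad
\phi(\cdot,\la')+\mathsf K\phi(\cdot,\la')=\theta(\cdot-\la')/2\pi .
\]
Here $p$ is odd and $q>0$ is fixed by $\ve(q)=0$. We set $p_F=p(q)$, $v_F=\ve'(q)/p'(q)$ and $\cZ=Z(q)$. The following facts hold for $0<\zeta\le\pi/2$.

\begin{itemize}
\item[(D1)] $\mathrm{id}+\mathsf K$ is invertible, $\ve'(q)>0$, $\cZ>0$, and $p'>0$ on $\R$ \cite{DGK2}.
\item[(D2)] The set $\{\Re\ve=0,\ |\Im\la|<\zeta/2\}$, completed by the poles $\pm\i\zeta/2$ of $\ve$, is a Jordan curve $\cC$. One has $\Re\ve<0$ on its interior $D$ and $\Re\ve>0$ on $\{|\Im\la|<\zeta\}\setminus\overline D$. For $\sg=\pm$, the half $\sg\Re\la>0$ of $\cC$ is an analytic arc $t\mapsto c_\sg(t)$, $t\in\R$, with $\ve(c_\sg(t))=\sg\i t$. Moreover $c_\sg(0)=\sg q$ and $\Im c_\sg(t)$ has the sign of $t$ \cite{FGK0,FGK}.
\item[(D3)] For $|\Im\la|<\zeta/2$, $\Im p(\la)$ has the sign of $\Im\la$. Indeed, the form of the equation for $p'$ on $\R\setminus[-q,q]$ \cite{DGK2} exhibits $p'$ as the convolution of $1/\cosh(\pi\la/\zeta)$ with a positive measure, so that $\Re p'>0$ in this strip.
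\item[(D4)] $\phi(-\la,-\la')=-\phi(\la,\la')$, and by \cite{KS}
\[
1+\phi(q,q)=\tfrac12(\cZ^{-1}+\cZ),\qquad\phi(q,-q)=\tfrac12(\cZ^{-1}-\cZ).
\]
\end{itemize}

\subsection{The main theorem}

Throughout, $N$ is even and $N\ge T^{-4}$. All estimates are uniform in $N$.

\begin{theorem}\label{t:main}
\emph{i)} For each $B>0$ there are $T_0,c>0$ such that, for $T<T_0$, every label with $T|I|\le B$ determines an eigenvalue $\La_I$ with $N-s$ Bethe roots. These eigenvalues are pairwise distinct and have multiplicity one. Their roots are simple and lie within $\mathrm o(1)$ of $\cC$ as $T\to0$. One has $\La_\emptyset(0)>0$. The ratios $r_I=\La_I/\La_\emptyset$ satisfy $|r_I(0)|\le\e^{-cT|I|}$ and, modulo $2\pi\i$,
\begin{multline}\label{main}
\ln r_I(0)=\i\pi s+2\i mp_F-\frac{2\pi T}{v_F}\Bigl(m^2\cZ^2+\frac{s^2}{4\cZ^2}\Bigr)\\
+\i\sum_{\sg=\pm}\sum_{a\ge1}\Bigl\{p\circ c_\sg\bigl(2\pi T(\nu^\sg_a-a)\bigr)-p\circ c_\sg(-2\pi Ta)\Bigr\}
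+\mathrm O\bigl(T^2(1+|I|)^{3/2}\bigr).
\end{multline}

\emph{ii)} For each $\varrho\in\,]0,1[$ there are $B,T_0>0$ such that, for $T<T_0$, every eigenvalue with $|\La(0)|\ge\varrho\La_\emptyset(0)$ equals $\La_I$ for a label with $T|I|\le B$.
\end{theorem}

Part ii) is the completeness statement. In \cite{FGK} the conjecture is phrased with a $T$-independent bound on the number of particles and holes. Formula \eqref{main} shows that this has to be relaxed: a square partition of side $T^{-1/2}$ gives a ratio of order one.

\section{The fused transfer matrices}\label{s:fused}

\subsection{Definitions and the quantum Wronskian}

Let $V_n$ have the basis $e_0,\dots,e_{n-1}$, with
\[
S^ze_k=\bigl(\tfrac{n-1}2-k\bigr)e_k,\qquad S^-e_k=e_{k+1},\qquad
S^+e_k=\frac{\sin k\zeta\,\sin(n-k)\zeta}{\sin^2\zeta}\,e_{k-1},
\]
where $e_{-1}=e_n=0$. Put
\[
\mathsf L(\la)=\begin{pmatrix}\sinh(\la-\i\zeta S^z)&-\i\sin\zeta\,S^-\\-\i\sin\zeta\,S^+&\sinh(\la+\i\zeta S^z)\end{pmatrix},\qquad
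\tau=\frac{J\sin\zeta}{NT},\quad \mu=-\frac{\i\zeta}2+\i\tau,\quad\kappa=\e^{h/2T}.
\]
The matrices
\begin{equation}\label{tn}
\mathsf t_n(\la)=\tr_{V_n}\bigl[\kappa^{2S^z}\mathsf L_{2N}(\la-\mu)\mathsf L_{2N-1}(\la+\mu)\cdots\mathsf L_2(\la-\mu)\mathsf L_1(\la+\mu)\bigr]
\end{equation}
commute for all $n$ and $\la$. The first one is the scalar $\omega(\la)=[\sinh(\la-\mu)\sinh(\la+\mu)]^N$. The quantum transfer matrix is $\tq=\mathsf t_2/\sin^{2N}\zeta$; it differs from that of \cite{FGK} by conjugation with $\sg^y$ on the even sites.

We use the following known consequence of the existence of Baxter's two $Q$-operators \cite{BLZ,PS,Ma}. For each eigenvalue $\La$ there are an integer $s$ and functions $Q,\bar Q$ with the following properties. Up to constants, they are products of $N-s$ and $N+s$ factors $\sinh(\la-\cdot)$. On a common eigenvector belonging to $\La$, every $\mathsf t_n(\la)$ acts by
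\begin{equation}\label{wr}
\La_n(\la)=\kappa^nQ(\la+\tfrac{\i n\zeta}2)\bar Q(\la-\tfrac{\i n\zeta}2)-\kappa^{-n}Q(\la-\tfrac{\i n\zeta}2)\bar Q(\la+\tfrac{\i n\zeta}2).
\end{equation}
This holds for any $\kappa>1$ and for arbitrary inhomogeneities in place of $\pm\mu$. The case $n=1$, where $\La_1=\omega$, is the quantum Wronskian. The cases $n=1,2$ imply Baxter's equation
\begin{equation}\label{tqe}
\La_2(\la)Q(\la)=\kappa\,\omega(\la-\tfrac{\i\zeta}2)Q(\la+\i\zeta)+\kappa^{-1}\omega(\la+\tfrac{\i\zeta}2)Q(\la-\i\zeta),
\end{equation}
and the same equation for $\bar Q$ with $\kappa$ replaced by $\kappa^{-1}$.

\begin{lemma}\label{l:uq}
$\La$ determines $Q$ and $\bar Q$ up to constant factors.
\end{lemma}
\begin{proof}
Let $Q_1,Q_2$ solve \eqref{tqe}. The function
\[
\bigl[Q_1(\la+\tfrac{\i\zeta}2)Q_2(\la-\tfrac{\i\zeta}2)-Q_1(\la-\tfrac{\i\zeta}2)Q_2(\la+\tfrac{\i\zeta}2)\bigr]/\omega(\la)
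\]
is multiplied by $\kappa^{-2}$ under $\la\mapsto\la+\i\zeta$. For large $\Re\la$ it is a Laurent series in $\e^{-\la}$, so it vanishes. Thus $Q_1/Q_2$ is $\i\zeta$-periodic, hence constant, as $\zeta/\pi$ is irrational. The same argument applies to $\bar Q$.
\end{proof}

\subsection{Bounds uniform in the Trotter number}

Distances are taken on the cylinder $\Sigma=\Cx/\i\pi\Z$.

\begin{lemma}\label{l:hs}
Let $\delta,C_0>0$. There is $C$ such that the following holds for small $T$.

\emph{i)} In a suitable basis, the four entries of the monodromy matrix of $\tq(0)$ have Hilbert--Schmidt norm at most $\e^{C/T}$. So has $\tq(0)\,\mathsf t_2(\xi)/[\sinh(\xi+\i\zeta)\sinh(\xi-\i\zeta)]^N$ for $\xi$ at distance at least $\delta$ from $\pm\i\zeta$.

\emph{ii)} Suppose that $|\La(0)|\ge\e^{-C_0/T}$. If $\la_1,\la_2$ are at distance at least $\delta$ from $0$ and $|\Re(\la_1-\la_2)|\le1/\delta$, then
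\[
|Q(\la_1)\bar Q(\la_2)|\le\e^{C/T}\,|\sinh\la_1\sinh\la_2|^N .
\]
\end{lemma}

\begin{proof}
Split the space $\Cx^2\otimes\Cx^2$ of the sites $2a,2a-1$ into the antisymmetric line and its orthogonal complement. For $\tau=0$, the quantum determinant identity says that $\mathsf L_{2a}(\la-\mu)\mathsf L_{2a-1}(\la+\mu)$ is block triangular, in a way independent of $n$ and $\la$. Its corner entry is the scalar $\sinh\la_1\sinh\la_2$, where $\la_{1,2}=\la\pm\i n\zeta/2$.

Divide by this scalar, restore $\tau>0$, and rescale the antisymmetric line by the appropriate one of $\tau^{\pm1/2}$. The corner becomes $1+\mathrm O(\tau)$, the off-diagonal blocks $\mathrm O(\tau^{1/2})$, and the remaining block $\mathrm O(1)$. For $n=2$ and $\la=0$ the remaining block is $\mathrm O(\tau)$, because at $\tau=0$ the two factors are multiples of an antisymmetriser and of a permutation.

Consider this last $4\times4$ matrix, alone or multiplied by another one with a separate auxiliary space. Its corner is $1+\mathrm O(\tau)$ and all its other entries are $\mathrm O(\tau^{1/2})$. The squared operator norms of the entries thus add up to $1+\mathrm O(\tau)$. A matrix element of the operators in i) is a twisted trace, or a matrix element, of a product of $N$ such entries. Hence the squared Hilbert--Schmidt norm is at most $(1+C\tau)^N$ times the squared trace of the twist. This proves i).

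The matrix elements of $\mathsf L(\la\pm\mu)$ depend on $\la$ and $n$ only through $\e^{\la_1}$ and $\e^{\la_2}$. They are entire in $\la_1,\la_2$ and bounded in $k$. Fix $\la_1$ and let $n\to\infty$ in such a way that $\e^{\la_2}$ converges. Then $\kappa^{-n}\mathsf t_n$ tends to the corresponding trace over $\ell^2(\mathbb N)$ with twist $\kappa^{-1-2k}$, and by \eqref{wr} its eigenvalue tends to $Q(\la_1)\bar Q(\la_2)$. This identifies the eigenvalue of that trace for $\la_1-\la_2\in\i\R$, and by analyticity for all $\la_1,\la_2$. The estimate above bounds the product of this trace with $\tq(0)$, which gives ii).
\end{proof}

\subsection{Fusion along the continued fraction}

For $v=(n,l)\in\Z^2$ with $n\ge1$, write $n(v)=n$ and set
\[
y(v)=\tfrac12(n\zeta-l\pi),\qquad \La_v(\la)=\La_n\bigl(\la+\tfrac{\i\pi}2(l+1)\bigr).
\]
We call $y(v)$ the height of $v$. With $y=y(v)$, formula \eqref{wr} becomes
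\begin{equation}\label{wrv}
(-1)^{ls}\La_v(\la)=\kappa^nQ(\la+\tfrac{\i\pi}2+\i y)\bar Q(\la+\tfrac{\i\pi}2-\i y)-\kappa^{-n}Q(\la+\tfrac{\i\pi}2-\i y)\bar Q(\la+\tfrac{\i\pi}2+\i y).
\end{equation}
The Pl\"ucker relation for these $2\times2$ determinants reads
\begin{equation}\label{pl}
\La_v\bigl(\la+\i y(w)\bigr)\La_v\bigl(\la-\i y(w)\bigr)=\La_{v+w}(\la)\La_{v-w}(\la)+\La_w\bigl(\la+\i y(v)\bigr)\La_w\bigl(\la-\i y(v)\bigr).
\end{equation}

Start from the two \emph{initial vectors} $(1,1)$ and $(1,0)$, whose heights have opposite signs. At step $j\ge1$ let $v_j$ be the sum of the current pair, and let $w_j$ be the summand whose height has the sign opposite to $y(v_j)$. The next pair is $\{v_j,w_j\}$. Thus $v_{j+1}=v_j+w_j$, and both $w_j$ and $v_j-w_j$ are initial vectors or earlier $v_i$. Put
\[
d_j=|y(w_j)|,\qquad S_j=\{|\Im\la|<d_j\}.
\]
We have $v_1=(2,1)$, $\La_{v_1}=\La_2$ and $d_1=\zeta/2$. This is Euclid's algorithm. Since $\zeta/\pi$ is irrational, $y(v_j)$ tends to zero and changes sign infinitely often, and $d_j$ decreases weakly to zero. Note that
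\begin{equation}\label{geom}
|y(v_j)|+d_j=|y(v_j-w_j)|\le\tfrac12(\pi-\zeta),\qquad |y(v_j)|<d_i\ \text{ if }w_j=v_i .
\end{equation}
The last inequality holds because $|y(v_j)|\le|y(v_{i+1})|=d_i-|y(v_i)|$.

\begin{lemma}\label{l:ar}
If $0<n(v')<n(v_j)$, then $|y(v')|\ge d_j$, and $y(v')$ does not lie between $0$ and $y(v_j)$.
\end{lemma}
\begin{proof}
Each pair is a basis of $\Z^2$. Write $v'=\alpha w_j+\beta(v_j-w_j)$. Either $\alpha\ge1$ and $\beta\le0$, or $\alpha\le0$ and $\beta\ge1$. In the first case $y(v')$ has the sign of $y(w_j)$ and modulus at least $d_j$. In the second it has the sign of $y(v_j)$ and modulus at least $|y(v_j)|+d_j$.
\end{proof}

\subsection{Complete positivity}

\begin{prop}\label{p:dom}
There is an eigenvalue $\La^0$ such that, for every $j\ge1$ and $v=v_j$, the function $\La^0_v$ is positive on $\R$ and has no zero in $S_j$, and every eigenvalue satisfies
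\begin{equation}\label{dom}
|\La_v(\la)\La_v(\bar\la)|\le|\La^0_v(\la)|^2,\qquad\la\in S_j .
\end{equation}
Moreover $\La^0(0)$ is the spectral radius of $\tq(0)$, and $\int_0^1\La^0$ is the spectral radius and an algebraically simple eigenvalue of $\int_0^1\tq(x)\,\dd x$. The last sentence holds for all $0<\zeta\le\pi/2$.
\end{prop}

\begin{proof}
Call an $L$-operator \emph{unitary} if its auxiliary space has a scalar product for which $S^z$ is self-adjoint and $(\mathsf L(\la)_{ab})^\dagger=(\sg^y\mathsf L(\bar\la)\sg^y)_{ab}$ for $a,b\in\{1,2\}$.

The six-vertex $R$-matrix at argument $\pm2\mu$ is invertible. By the Yang--Baxter equation, one similarity transformation, the same for all auxiliary spaces and all $\la$, moves the $N$ factors $\mathsf L(\la+\mu)$ in \eqref{tn} to the left. Conjugate the other $N$ sites by $\sg^y$ and number them in reverse order.

Suppose that $\mathsf L$ is unitary and $x$ real. Let $M_{\alpha\beta}(x)$ be the matrix elements of $\kappa^{S^z}\mathsf L_1(x+\mu)\cdots\mathsf L_N(x+\mu)$ in an orthonormal basis of the auxiliary space. They are operators on $(\Cx^2)^{\otimes N}$. The transfer matrix equals $\sum M_{\alpha\beta}\otimes\overline{M_{\alpha\beta}}$, which is the completely positive map
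\begin{equation}\label{cp}
X\longmapsto\sum_{\alpha,\beta}M_{\alpha\beta}(x)\,X\,M_{\alpha\beta}(x)^\dagger
\end{equation}
on $2^N\times2^N$ matrices.

The $L$-operator of $V_2$ is unitary. In this case the $M_{\alpha\beta}(x)$ are the entries of a homogeneous monodromy matrix. By the solution of the quantum inverse problem \cite{KMT} and analyticity in $x$, their values for $0\le x\le1$ generate the full matrix algebra. The integral of \eqref{cp} over $[0,1]$ is therefore irreducible. By \cite{EH}, its spectral radius is an algebraically simple eigenvalue with a positive definite eigenvector $X_0$. All transfer matrices commute, so $X_0$ is a common eigenvector; it defines $\La^0$.

A non-zero positive map with a positive definite eigenvector has the corresponding eigenvalue as its spectral radius, and this eigenvalue is positive. It remains to find enough unitary $L$-operators.

Let $v=v_j=(n,l)$ and $\mathsf L^v(\la)=\i^{-l-1}\mathsf L(\la+\frac{\i\pi}2(l+1))$ on $V_n$. Since $N$ is even, its transfer matrix has the eigenvalues $\La_v$. It is unitary if the $e_k$ can be made orthogonal with $(S^-)^\dagger=(-1)^{l+1}S^+$. This is possible when
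\[
(-1)^{l+1}\sin k\zeta\,\sin(n-k)\zeta=\sin k\zeta\,\sin\bigl(k\zeta-2y(v)\bigr)>0\qquad(0<k<n),
\]
which is the second assertion of Lemma~\ref{l:ar}. Hence $\La_v^0\ge0$ on $\R$.

Now consider $\mathsf L_t(\la)=\mathsf L^v(\la+\i t)\mathsf L^v(\la-\i t)$, with auxiliary space $V_n\otimes V_n$ and $t$ real. By \cite{CP}, this module over the quantum affine algebra is irreducible, and isomorphic to the one for $-t$, unless $2t\equiv\pm k\zeta$ modulo $\pi$ for some $0<k<n$. By Lemma~\ref{l:ar} this does not happen for $|t|<d_j$. For such $t$ there is thus an invertible $G_t$ with $G_t\mathsf L_t=\mathsf L_{-t}G_t$, unique up to a factor and commuting with the total $S^z$.

Taking adjoints shows that $G_t^\dagger$ satisfies the same relation. So $G_t$ can be chosen Hermitian and continuous in $t$, with $G_0=\mathrm{id}$. Being invertible, it stays positive definite, and $\mathsf L_t$ is unitary for the scalar product $\langle\cdot,G_t\,\cdot\rangle$. Its transfer matrix at real $x$ has the eigenvalues $\La_v(x+\i t)\La_v(x-\i t)$.

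This transfer matrix is not zero. Indeed, $\det\mathsf L^v(\la+\mu)$ is a product of factors $\cosh(\la+\i\tau\pm\i y(v))$, up to a phase, and these do not vanish on $S_j$ by \eqref{geom}. The proposition follows.
\end{proof}

\section{The particle-hole solutions}\label{s:ph}

\subsection{The Bethe equations as a fixed point problem}

Write $Q(\la+\frac{\i\zeta}2)=\prod_{a=1}^{N-s}\sinh(\la-\la_a)$; the $\la_a$ are the Bethe roots. Set
\begin{equation}\label{w}
\begin{gathered}
\ve_N(\la)=h-NT\ln\frac{\sinh(\la+\frac{\i\zeta}2+\i\tau)\sinh(\la-\frac{\i\zeta}2-\i\tau)}{\sinh(\la-\mu)\sinh(\la+\mu)},\\
w(\la)=-\i\pi Ts-\i T\Bigl\{\sum_a\theta(\la-\la_a)-N\theta(\la-\mu)\Bigr\},\qquad u=\ve_N+w,\qquad\fa=\e^{-u/T}.
\end{gathered}
\end{equation}
The function $\ve_N$ has cuts of length $2\tau$ at $\pm\i\zeta/2$. Away from these points it equals $\ve_0+\mathrm O(T^6)$. Equation \eqref{tqe} takes the form
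\begin{equation}\label{aux}
1+\fa(\la)=\frac{\La_2(\la+\frac{\i\zeta}2)\,Q(\la+\frac{\i\zeta}2)}{\kappa\,\omega(\la)\,Q(\la+\frac{3\i\zeta}2)},
\end{equation}
and the Bethe equations are $\fa(\la_a)=-1$.

Fix $t_*\ge1$. Choose $\delta>0$ so small that $\Im c_\sg(t)\le\zeta/2-5\delta$ for $|t|\le t_*$, and $q_1$ so large that $|\Re\la|<q_1-1$ on $D$. Let
\[
\cR=\{|\Re\la|<q_1,\ -\zeta/2-\delta<\Im\la<\zeta/2-3\delta\}.
\]
Then $\theta(\la-\la')$ is bounded and holomorphic on $\cR\times\cR$. We now let $w$ range over a small ball, of fixed radius, around $w_0=\ve-\ve_0$ in the space of bounded holomorphic functions on $\cR$. We define $u$ and $\fa$ from $w$ as in \eqref{w}.

For $|t|\le t_*$ let $\la_\sg(t)$ be the solution of $u=\sg\i t$ near $c_\sg(t)$, and put $q_\sg=\la_\sg(0)$. By (D2) there is a positively oriented loop $\Gamma\subset\cR$ of the following shape. It runs from $q_+$ to $q_-$ near the real axis, with $\Re u<0$, and returns below $-\i\zeta/2$, with $\Re u>0$. Near $q_\pm$ it follows the curve $\Im u=0$, and elsewhere $|\Re u|$ is bounded below.

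Define $\operatorname{Ln}(1+\fa)$ as $-u/T+\ln(1+1/\fa)$ on the upper part of $\Gamma$ and as $\ln(1+\fa)$ on the lower part. This function is continuous on $\Gamma$. Since $\fa$ has a pole of order $N$ at $\mu$ and no other pole inside $\Gamma$, the function $1+\fa$ has exactly $N$ zeros there. They lie near $\cC$. They are simple, because $\ve'\ne0$ on $\cC$ and $\ve_N'$ is large near $-\i\zeta/2$.

To a label $I$ associate the integers $\ell_+=m-s$ and $\ell_-=-m$, and the sets
\[
\mathcal A_\sg=\{\ell_\sg-a+\nu_a^\sg:\ a\ge1\}\subset\Z .
\]
Let $t_n=2\pi T(n+\frac12)$. The \emph{particles} are the points $\la_\sg(t_n)$ with $0\le n\in\mathcal A_\sg$, and the \emph{holes} are those with $0>n\notin\mathcal A_\sg$. Every finite choice of particles and holes comes from exactly one label. We call $I$ \emph{admissible} if all its particles and holes have $|t_n|\le t_*$ and there are at most $\eta/T$ of them. Here $\eta>0$ is a small constant depending on $t_*$. Put
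\[
W=T(|\nu^+|+|\nu^-|),\qquad n_I=1+|\ell_+|+|\ell_-|+W .
\]
The sum of $|n+\frac12|$ over the particles and holes of side $\sg$ equals $|\nu^\sg|+\ell_\sg^2/2$. Hence $Tn_I=\mathrm O(\eta)$ for admissible labels and small $T$. For the same reason, the labels with $T|I|\le B$ are admissible for a suitable $t_*$ and small $T$.

The \emph{roots} attached to $(w,I)$ are the zeros of $1+\fa$ inside $\Gamma$, with the holes removed and the particles added. There are $N-s$ of them. Define
\[
\cS[f]=-\frac1{2\pi\i}\oint_\Gamma f'\operatorname{Ln}(1+\fa)+\sum_{\text{particles}}f-\sum_{\text{holes}}f .
\]
For $f$ holomorphic in $\cR$ this equals $\sum_af(\la_a)-Nf(\mu)$. We shall also use it when $f$ is singular near $\pm\i\zeta/2$ only. Taking $u$ as integration variable near $q_\pm$ and using $\int_\R\ln(1+\e^{-|x|})\,\dd x=\pi^2/6$, we get
\begin{equation}\label{S1}
\cS[f]=-\frac1{2\pi\i T}\int_{q_-}^{q_+}f'u+\sum_\sg\Bigl\{\frac{\pi T}{12\i}\frac{\sg f'(q_\sg)}{u'(q_\sg)}+\sum_{n=0}^{\ell_\sg-1}f\bigl(\la_\sg(t_n)\bigr)\Bigr\}+\cD[f]+\mathrm O(T^2).
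\end{equation}
For $\ell<0$ the sum $\sum_0^{\ell-1}$ means $-\sum_\ell^{-1}$, and
\[
\cD[f]=\sum_\sg\sum_{a\ge1}\Bigl\{f\bigl(\la_\sg(t_{\ell_\sg-a+\nu^\sg_a})\bigr)-f\bigl(\la_\sg(t_{\ell_\sg-a})\bigr)\Bigr\}=\mathrm O(W).
\]
The roots satisfy the Bethe equations, with $w$ given by \eqref{w}, exactly when $w$ is a fixed point of
\[
\Phi_I(w)(\la)=-\i\pi Ts-\i T\,\cS[\theta(\la-\cdot)].
\]

\begin{prop}\label{p:ex}
If $\eta$ and $T$ are small, then for each admissible $I$ the map $\Phi_I$ has a unique fixed point $w_I$ in a ball of fixed radius around $w_0$, and $\|w_I-w_0\|=\mathrm O(Tn_I)$. It defines an eigenvalue $\La_I$ of multiplicity one. Distinct labels give distinct eigenvalues.
\end{prop}

\begin{proof}
The map $\Phi_I$ is holomorphic in $w$. By \eqref{S1} it differs by $\mathrm O(Tn_I)$ from
\[
\Phi(w)(\la)=-\int K(\la-\la')\,(\ve_0+w)(\la')\,\dd\la' ,
\]
where the integral joins the two zeros of $\ve_0+w$ near $\mp q$. We have $\Phi(w_0)=w_0$. Also $\Phi'(w_0)=-\mathsf K$, because $\ve(\pm q)=0$. By Cauchy's estimates and (D1), the map $w\mapsto w-(\mathrm{id}+\mathsf K)^{-1}(w-\Phi_I(w))$ is a contraction of a small ball of fixed radius. This gives $w_I$ and the bound on it, and shows that $\mathrm{id}-\Phi_I'(w_I)$ is invertible.

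The roots are distinct, avoid the zeros of $\omega$ and $\omega(\cdot+\i\zeta)$, and no two of them differ by $\i\zeta$. A null vector of the Jacobian of the Bethe equations would produce, through \eqref{w}, a variation $\dot w$ with $\dot w=\Phi'_I(w_I)\dot w$. Then $\dot w=0$, and the null vector vanishes because $u'(\la_a)\neq0$. So the Jacobian is invertible. By the Gaudin--Korepin formula \cite{Ko,KMT} the Bethe vector is non-zero, and we obtain an eigenvalue $\La_I$. By Lemma~\ref{l:uq} it determines the roots, hence $w_I$, hence $I$.

For generic inhomogeneities and twist, $\mathsf t_2$ has simple spectrum. Indeed, as $\kappa\to\infty$ the matrix $\kappa^{-1}\mathsf t_2$ becomes triangular with distinct diagonal entries. If $\La_I$ had multiplicity at least two, a small generic perturbation would therefore split it into at least two eigenvalues. The limit of $\La_2/\omega$ as $\Re\la\to+\infty$ is $\kappa\e^{-\i s\zeta}+\kappa^{-1}\e^{\i s\zeta}$, so these eigenvalues have the same $s$. By the proof of Lemma~\ref{l:uq}, their normalised functions $Q$ are close to that of $\La_I$. We would obtain two solutions of the perturbed Bethe equations near a non-degenerate solution, against the implicit function theorem.
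\end{proof}

\subsection{The low-$T$ behaviour of the eigenvalues}

\begin{prop}\label{p:exp}
If $\eta$ and $T$ are small, then $|r_I(0)|\le\e^{-cT|I|}$ for all admissible labels. Formula \eqref{main} holds for $T|I|\le B$, and \eqref{cft1}, \eqref{cft2} hold for fixed $I$.
\end{prop}

\begin{proof}
Applying Cauchy's formula to \eqref{aux} gives, for $\xi$ near $0$, the standard representation \cite{Kl,DdV}
\begin{equation}\label{ev}
\La_I(\xi)=(-1)^s\kappa\Bigl[\frac{\sinh(\xi+\i\zeta-\i\tau)\sinh(\xi-\i\zeta+\i\tau)}{\sin^2\zeta}\Bigr]^N\exp\bigl(\i\,\cS[p_0(\cdot-\xi)]\bigr).
\end{equation}
Write $w_I=w_0+Tu_1$, so that $u_1=\mathrm O(n_I)$ and $q_\sg=\sg q-\sg Tu_1(\sg q)/\ve'(q)+\mathrm O(T^2n_I^2)$. Expanding \eqref{S1} at $\pm q$ yields
\begin{gather*}
\cS[f]=-\frac1{2\pi\i T}\int_{-q}^qf'\,(\ve+Tu_1)+\mathcal B[f]+\mathrm O(T^2n_I^3),\\
\mathcal B[f]=\sum_\sg\Bigl\{\ell_\sg f(\sg q)+\i\pi T\bigl(b_\sg^2-\tfrac1{12}\bigr)\frac{f'(\sg q)}{\ve'(q)}\Bigr\}+\cD[f],\qquad
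b_\sg=\ell_\sg-\frac{\sg u_1(\sg q)}{2\pi\i}.
\end{gather*}
The fixed point equation becomes
\begin{equation}\label{u1}
u_1+\mathsf Ku_1=-\i\pi s-\i\,\mathcal B[\theta(\la-\cdot)]+\mathrm O(T^2n_I^3).
\end{equation}
Thus $u_1=-\i\pi sZ-2\pi\i\sum_\sg\ell_\sg\phi(\cdot,\sg q)+\mathrm O(Tn_I^2+W)$, and (D4) gives
\[
b_\pm=\pm m\cZ-\frac s{2\cZ}+\mathrm O(Tn_I^2+W).
\]
Define the dressing $\tilde f$ of $f$ by $\tilde f(\la)+\frac1{2\pi}\int_{-q}^q\theta(\la-\la')\tilde f'(\la')\,\dd\la'=f(\la)$. Inserting \eqref{u1} and using the symmetry of $\mathsf K$, we obtain
\begin{equation}\label{S2}
\cS[f]=-\frac1{2\pi\i T}\int_{-q}^qf'\ve+\frac s2\int_{-q}^q\tilde f'+\mathcal B[\tilde f]+\mathrm O(T^2n_I^3).
\end{equation}
The dressing of $p_0$ is $p$. Therefore
\begin{equation}\label{lr}
\ln r_I(0)=\i\pi s+2\i mp_F-\frac{2\pi T}{v_F}\Bigl(m^2\cZ^2+\frac{s^2}{4\cZ^2}\Bigr)+\i\cD[p]+\mathrm O\bigl(Tn_I(Tn_I^2+W)\bigr).
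\end{equation}

We claim that $\Im\cD[p]\ge cW$. By (D1)--(D3), the function $\Im p(c_\sg(t))$ has the sign of $t$ and a positive derivative at $0$. The function $P_\sg(t)=\Im p(\la_\sg(t))$ is within $\mathrm O(\eta)$ of it in $C^1$. Hence
\[
\frac{P_\sg(t)-P_\sg(t')}{t-t'}\ge c\qquad\text{for } |t|\le t_*,\quad t'=2\pi T\ell_\sg .
\]
Side $\sg$ contributes to $\Im\cD[p]$ the sum of $P_\sg(t_n)$ over the elements $n\ge\ell_\sg$ of $\mathcal A_\sg$, minus the sum over the equally many $n<\ell_\sg$ outside $\mathcal A_\sg$. The numbers $|t_n-t'|$ in these two sums add up to $2\pi T|\nu^\sg|$. This proves the claim.

The remainder in \eqref{lr} is $\mathrm O(\eta T(1+|I|))$, so the bound on $|r_I(0)|$ follows. If $T|I|\le B$, then $n_I=\mathrm O((1+|I|)^{1/2})$. Replacing $\la_\sg$ by $c_\sg$ in $\cD[p]$ and shifting its arguments by $2\pi T(\ell_\sg+\frac12)$ costs $\mathrm O(Tn_IW)$. This gives \eqref{main}, and \eqref{cft1} is its expansion for fixed $I$. Finally, \eqref{cft2} follows from \eqref{ev} and \eqref{S2} with $f=-2J\sin\zeta\,p_0'=\ve_0-h$, whose dressing is $\ve-h$.
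\end{proof}

\begin{prop}\label{p:id}
For small $T$ one has $\La_\emptyset=\La^0$.
\end{prop}

\begin{proof}
We use the deformation argument of \cite{FGK}, with Proposition~\ref{p:dom} supplying the simplicity. Join $(\zeta,h)$ to a point with $\zeta=\pi/2$ by a compact path in the region $0<\zeta\le\pi/2$, $0<h<4J(1+\cos\zeta)$. The construction of $w_\emptyset$ and of its non-zero Bethe vector does not use the irrationality of $\zeta/\pi$. It is uniform and continuous along the path.

At $\zeta=\pi/2$ the model consists of free fermions, and $\La_\emptyset(0)$ is the unique eigenvalue of largest modulus; see the proof of Theorem~1.4 in \cite{FGK}. So $\La_\emptyset=\La^0$ there. Along the path, $\int_0^1\La_\emptyset$ is a continuous eigenvalue of $\int_0^1\tq$. It starts on the spectral radius, which is always an algebraically simple eigenvalue, and hence stays on it.
\end{proof}

\section{Rigidity of the low-temperature limit}\label{s:rig}

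In this section and the next we fix $\varrho\in\,]0,1[$. We consider a sequence of temperatures $T\to0$, of Trotter numbers, and of eigenvalues with
\begin{equation}\label{big}
|\La(0)|\ge\varrho\,\La^0(0).
\end{equation}
We pass to subsequences freely. Limits of functions are taken in $L^1_{\rm loc}$ and represented by subharmonic functions. The facts (A1)--(A4) are listed in the appendix. A superscript $0$ refers to $\La^0=\La_\emptyset$.

\subsection{The limiting potentials}

By \eqref{ev}, $\La^0(0)\ge\e^{-C/T}$, so Lemma~\ref{l:hs} ii) applies. Normalise $Q$ so that the maximum of $|Q/\sinh^N|$ on the segment joining $\frac{\i}2(\pi\pm\zeta)$ is one. The lemma then bounds $T\ln|\bar Q/\sinh^N|$ from above on compact subsets of $\Sigma\setminus\{0\}$. The Wronskian at $\i\pi/2$ bounds the same function from below at one end of the segment. The lemma then bounds $T\ln|Q/\sinh^N|$ from above as well. By (A1) we may define subharmonic functions on $\Sigma\setminus\{0\}$ by
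\[
f=\lim T\ln|Q/\sinh^N|,\qquad\bar f=\lim T\ln|\bar Q/\sinh^N| .
\]
Away from $0$ they satisfy
\begin{equation}\label{up}
f(\la_1)+\bar f(\la_2)\le C\qquad\text{whenever }\Re\la_1=\Re\la_2 .
\end{equation}

For $\La^0$ we take $Q^0$ as in Section~\ref{s:ph}. Since $\La^0$ is real on $\R$, Lemma~\ref{l:uq} and the Wronskian at infinity give $\bar Q^0(\la)=\overline{Q^0(\bar\la)}/(\kappa-\kappa^{-1})$. Hence $\bar f^0(\la)=f^0(\bar\la)-h/2$. The roots of $\La_\emptyset$ approach the lower half of $\cC$, so $f^0$ is harmonic outside an arc contained in $0\le\Im\la\le\zeta/2$. For large $|\Re\la|$, formula \eqref{S1} gives
\[
f^0(\la)=\Re\Bigl\{\frac1{2\pi\i}\int_{-q}^q\coth(\la-\tfrac{\i\zeta}2-x)\,\ve(x)\,\dd x-\i J\sin\zeta\coth\la\Bigr\},
\]
which tends to $0$ as $\Re\la\to\pm\infty$.

For an initial vector $v$, or $v=v_j$, write $n=n(v)$, $y=y(v)$ and put
\[
g_v=\lim T\ln\Bigl|\frac{\La_v(\la)}{[\cosh(\la+\i y)\cosh(\la-\i y)]^N}\Bigr|,\qquad
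X_v^\pm=\pm\frac{nh}2+f(\la+\tfrac{\i\pi}2\pm\i y)+\bar f(\la+\tfrac{\i\pi}2\mp\i y).
\]
For now $g_v\equiv-\infty$ is allowed. The $X_v^\pm$ are the limits attached to the two terms of \eqref{wrv}, and the normalisation is compatible with \eqref{pl}. For large $|\Re\la|$ the function $g_v^0=X_v^{+,0}$ is harmonic, and it tends to $(n-1)h/2$ at infinity. By Proposition~\ref{p:dom}, $g^0_{v_j}$ is harmonic in $S_j$. Let
\[
\chi_v=g_v-g_v^0 .
\]
For the initial vectors $\chi_v=0$, since $\La_v$ is then a translate of $\omega$.

For $v=v_j$, $w=w_j$ and $d=d_j$, we abbreviate the three terms of \eqref{pl} by
\[
E=g_v(\cdot+\i d)+g_v(\cdot-\i d),\qquad F=g_{v+w}+g_{v-w},\qquad G=g_w(\cdot+\i y(v))+g_w(\cdot-\i y(v)).
\]
Note that $F^0-G^0\to(n(v)-n(w))h>0$ at infinity.

\subsection{Propagation along the fusion hierarchy}

\begin{lemma}\label{l:odd}
For every $j$, $\chi_{v_j}$ is harmonic in $S_j$ and $\chi_{v_j}(\bar\la)=-\chi_{v_j}(\la)$.
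\end{lemma}

\begin{proof}
By \eqref{dom}, the subharmonic function $\chi_{v_j}(\la)+\chi_{v_j}(\bar\la)$ is non-positive on $S_j$. If $\chi_{v_j}(x)\ge0$ at one real point, this function vanishes identically, and the claim for $j$ follows from (A3). For $j=1$ we may take $x=0$, by \eqref{big} and (A1).

Suppose that the claim holds up to $j$, and take $x$ real and large. Upper semicontinuity, applied from inside $S_j$, and the oddness of $\chi_v$ give $E(x)\ge E^0(x)=F^0(x)$. By \eqref{geom} and the oddness of $\chi_w$ we have $G(x)=G^0(x)<F^0(x)$. Since $E\le\max(F,G)$ by \eqref{pl}, it follows that $F(x)\ge F^0(x)$. As $\chi_{v-w}(x)=0$, this says that $\chi_{v_{j+1}}(x)\ge0$.
\end{proof}

The lemma fixes the moduli of the $\La_v$ on the real axis. Their phases could still differ from those of $\La_v^0$ by amounts of order $1/T$. We exclude this next.

\begin{lemma}\label{l:zero}
$\chi_{v_j}=0$ in $S_j$ for every $j$. In a horizontal band around $\Im\la=\pi/2$, the functions $U=f-f^0$ and $\bar U=\bar f-\bar f^0$ satisfy $U=-\bar U=\alpha\Re\la+\alpha'$ with constants $\alpha,\alpha'$.
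\end{lemma}

\begin{proof}
Let $M_{v_j}$ be the supremum of $|\partial\chi_{v_j}/\partial\Im\la|$ on $S_j$. Put $M_v=0$ for the initial vectors.

\emph{Step 1: a recursive inequality.} We show that, for $v=v_j$ and $w=w_j$, the number $M_v$ is finite and
\begin{equation}\label{rec}
M_v\le M':=\max\bigl\{\tfrac12(M_{v+w}+M_{v-w}),\,M_w\bigr\}.
\end{equation}
Near $\R$ the functions $F,G,F^0,G^0$ are harmonic. On $\R$ we have $F=F^0$ and $G=G^0$, and $F-G$ does not vanish identically. By (A2), $E=\max(F,G)$ and $E^0=\max(F^0,G^0)$ near $\R$. This has three consequences.

First, $g_v^0$ is bounded below near $\partial S_j$, hence on all of $S_j$. So $\chi_v$ is bounded above on $S_j$, and being odd it is bounded.

Second, $E$ and $E^0$ are locally Lipschitz, and harmonic near all but a discrete set of real points. Their Riesz measures therefore give no mass to $\R$. Hence those of $g_v$ and $g_v^0$ give no mass to $\partial S_j$.

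Third, $|E-E^0|\le2M'|\Im\la|$ near $\R$. By oddness, for small $t>0$,
\begin{equation}\label{quot}
|\chi_v(x+\i d+\i t)-\chi_v(x+\i d-\i t)|\le2M't .
\end{equation}

Let $\tilde\chi$ be the convolution of $\chi_v$, in the real direction, with a smooth probability density of compact support. Its second derivative in the imaginary direction is a measure without an atom at height $d$. So $\tilde\chi$ is differentiable in that direction at height $d$, and by \eqref{quot} the derivative is at most $M'$ in modulus. Inside $S_j$ the second derivative is bounded, by harmonicity and the boundedness of $\chi_v$. The first derivative is thus a bounded harmonic function on $S_j$, even in $\Im\la$ and continuous up to the boundary. The maximum principle bounds it by $M'$, which gives \eqref{rec}.

Only derivatives on closed sub-strips were used in \eqref{quot}. These are bounded because the $\chi$'s are bounded and harmonic. Hence $M_v<\infty$.

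\emph{Step 2: large $j$.} The functions $f^0,\bar f^0$ are bounded near the line $\Im\la=\pi/2$. By \eqref{up} there is $C$, independent of $j$, such that for large $j$ we have on $S_j$
\[
g_v\le\frac{nh}2+C,\qquad g_v^0\ge\frac{nh}2-C,\qquad X_v^-\le-\frac{nh}2+C .
\]
By oddness $g_v\ge nh/2-3C$. Since $n\to\infty$, we get $g_v>X_v^-$, so $g_v=X_v^+$ on $S_j$ for all large $j$. By (A3), $f$ and $\bar f$ are harmonic on the corresponding translates of $S_j$. If $y(v_{j+1})$ and $y(v_j)$ have opposite signs, then $|y(v_j)|<d_j$. Choosing such a $j$, we see that $U$ and $\bar U$ are harmonic on a band $|\Im\la-\pi/2|<b$.

For $|t|+|y|<b$ consider
\[
\Psi(x,t,y)=U\bigl(x+\i(\tfrac\pi2+t+y)\bigr)+\bar U\bigl(x+\i(\tfrac\pi2+t-y)\bigr).
\]
For large $j$ we have $\Psi(x,t,y(v_j))=\chi_{v_j}(x+\i t)$ on $S_j$, which vanishes at $t=0$. The function $\Psi$ is bounded above and solves $2\Psi_{xx}+\Psi_{tt}+\Psi_{yy}=0$. By Harnack's inequality, it is bounded together with its gradient for $|t|+|y|<b/2$.

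Choose a large $j_0$ such that $y(v_{j_0})$ and $y(v_{j_0+1})$ have opposite signs. All later heights lie between these two. For fixed $t$, the function $\Psi_t$ is bounded and harmonic in $(x,y)$. Since the $d_j$ decrease, the maximum principle gives
\begin{equation}\label{late}
M_{v_j}\le\max\{M_{v_{j_0}},M_{v_{j_0+1}}\}\qquad(j>j_0).
\end{equation}

\emph{Step 3: conclusion.} By Step 1 and \eqref{late}, $M=\sup_jM_{v_j}$ is finite and attained. Induction on \eqref{rec} gives $M_{v_j}\le(1-2^{-j})M$. Hence $M=0$, and the odd functions $\chi_{v_j}$ vanish. By analyticity $\Psi$ vanishes identically. So $U=-\bar U$, and these harmonic functions do not depend on $\Im\la$.
\end{proof}

From now on we subtract $\alpha\Re\la+\alpha'$ from $f$ and add it to $\bar f$. This changes none of the limits $X_v^\pm$, nor the limit of a ratio of values of $Q$ at points with equal real parts. No other combinations will be used.

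\subsection{Identification of the limit}

\begin{prop}\label{p:rig}
$f=f^0$ and $\bar f=\bar f^0$ on $\Sigma\setminus\{0\}$.
\end{prop}

\begin{proof}
We first treat the band $\zeta/2<\Im\la<\pi-\zeta/2$. There $f^0,\bar f^0$ are harmonic, so $U,\bar U$ are subharmonic. Assign the width $d=\pi/2-\zeta$ to the vector $(1,0)$ and the width $d=d_j$ to $v_j$.

For any of these vectors, $g_v=g_v^0$ is harmonic for $|\Im\la|<d$. So are $X_v^{\pm,0}$, by \eqref{geom}. By (A2), $g_v^0=\max(X_v^{+,0},X_v^{-,0})$, and the first entry is the larger at infinity. A maximum of two harmonic functions can be harmonic only if one of them dominates throughout. With the minimum principle this gives
\begin{equation}\label{margin}
g_v=g_v^0=X_v^{+,0}>X_v^{-,0}\qquad\text{for }|\Im\la|<d .
\end{equation}

Fix $x\in\R$. Let $a\le(\pi-\zeta)/2$ be maximal such that $U$ and $\bar U$ vanish near every point $x+\i(\pi/2+y)$ with $|y|<a$. By Lemma~\ref{l:zero}, $a>0$. Suppose that $a<(\pi-\zeta)/2$. By (A4), $U$ and $\bar U$ also vanish at the two points with $|y|=a$.

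Let $\sg=\pm$. By \eqref{geom}, the intervals $[|y(v)|,|y(v)|+d[$ of the vectors whose height has sign $\sg$ cover $]0,(\pi-\zeta)/2[$. Take the vector whose interval contains $a$, and put $\la_0=x\pm\i(\sg a-y(v))$. At $\la_0$, the four arguments of $f$ and $\bar f$ in $X_v^\pm$ have the form $x+\i(\pi/2+y)$, with $y=\pm a$ or $y=\pm(\sg a-2y(v))$. In all cases $|y|\le a$.

By upper semicontinuity and \eqref{margin}, $X_v^-<g_v$ near $\la_0$. Hence $X_v^+=g_v=X_v^{+,0}$ there, that is,
\[
U(\la+\tfrac{\i\pi}2+\i y(v))+\bar U(\la+\tfrac{\i\pi}2-\i y(v))=0\qquad\text{near }\la_0 .
\]
By (A3) both terms are harmonic. The two choices of $\la_0$ and of $\sg$ show that $U$ and $\bar U$ are harmonic near both points $x+\i(\pi/2\pm a)$. Each of these neighbourhoods contains an open set on which they vanish, so they vanish near both points. This contradicts the maximality of $a$. Thus $U=\bar U=0$ on the band.

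Now let $|\Im\la|<\zeta/2$. Since $\zeta<\pi/2$, the points $\la\pm\i\zeta$ lie in the band. The two terms on the right of \eqref{tqe} thus have the same limits as for $\La^0$. These limits are harmonic off $0$ and differ at infinity, so by (A2) they determine the limit of the left-hand side. As $\chi_{v_1}=0$, we get $f=f^0$ almost everywhere in this strip, and then everywhere by (A3). The same argument applies to $\bar f$.
\end{proof}

\section{Completeness}\label{s:comp}

Let $\delta_1=\varrho^2\zeta/4$. Choose $t_*$ so that $c_\sg(t)$ is within $\delta_1/2$ of one of $\pm\i\zeta/2$ for $|t|\ge t_*-1$. Choose the constant $\delta$ of Section~\ref{s:ph} so that, in addition, $\Im\la\le\zeta/2-5\delta$ at all points of $\overline D$ at distance at least $\delta_1/2$ from $\i\zeta/2$. These choices depend only on $\varrho$.

\begin{prop}\label{p:comp}
Along a subsequence, every eigenvalue of a sequence satisfying \eqref{big} equals $\La_I$ for an admissible label $I$.
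\end{prop}

\begin{proof}
\emph{Step 1: all roots approach $\overline D$.} Write the Wronskian as $P=1+Y$, where
\[
P=\frac{\kappa\,Q(\la+\frac{\i\zeta}2)\bar Q(\la-\frac{\i\zeta}2)}{\omega(\la)},\qquad
Y=\frac{Q(\la-\frac{\i\zeta}2)\bar Q(\la+\frac{\i\zeta}2)}{\kappa\,\omega(\la)} .
\]
The zeros of $P^0$ are the roots of $\La_\emptyset$ and their conjugates, which approach $\cC$. So $\lim T\ln|P^0|$ is harmonic on the connected set $\Sigma\setminus\overline D$. It vanishes near infinity, because $\lim T\ln|Y^0|$ tends to $-h$ there. Hence it vanishes on all of $\Sigma\setminus\overline D$. The subharmonic function $\lim T\ln|Y^0|$ is then non-positive on this set, and by the maximum principle it is negative.

By Proposition~\ref{p:rig}, $T\ln|Y|$ has the same limit. By (A1), $Y\to0$ uniformly on compact subsets of $\Sigma\setminus\overline D$. Since $Y$ is bounded at both ends of the cylinder, the maximum principle extends the convergence to these ends. Thus $P$ eventually has no zero outside any given neighbourhood of $\overline D$, and all roots $\la_a$ lie in that neighbourhood.

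\emph{Step 2: no excitation is close to a pole.} Let $r=\La/\La^0$. By \eqref{dom}, the function $r(\la)\overline{r(\bar\la)}$ is holomorphic and bounded by one for $|\Im\la|<\zeta/2$. At $0$ it is at least $\varrho^2$. By the Schwarz lemma, $\La$ has no zero for $|\la|<2\delta_1$. The convergence to $g_{v_1}$ is therefore uniform for $|\la|\le\delta_1$. By \eqref{margin}, Proposition~\ref{p:rig} and (A1), the second term of \eqref{wr} for $n=2$ is eventually smaller than $|\La_2|$ there. Hence $Q(\la+\i\zeta)\ne0$ for $|\la|\le\delta_1$. In other words, no root lies within $\delta_1$ of $\i\zeta/2$.

\emph{Step 3: the auxiliary function.} By Steps 1 and 2 all roots lie in $\cR$, with $-\zeta/2-\mathrm o(1)\le\Im\la_a\le\zeta/2-4\delta$. The function $w$ of \eqref{w} is thus holomorphic on a fixed neighbourhood of $\overline\cR$. Up to a term that is the same for all eigenvalues, $\Re w$ equals $T\ln|Q(\la+\frac{3\i\zeta}2)/Q(\la-\frac{\i\zeta}2)|$. By Proposition~\ref{p:rig}, the harmonic functions $\Re w$ converge to $\Re w_0$. So there are integers $k$ such that $\tilde w=w+2\pi\i Tk\to w_0$ uniformly on $\cR$. The functions $w$ and $\tilde w$ define the same $\fa$.

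In \eqref{aux}, $Q(\la+\frac{3\i\zeta}2)$ does not vanish on $\cR$. No root equals $\mu$, since the last term of \eqref{tqe} does not vanish at $\mu+\i\zeta/2$. Hence the roots are zeros of $1+\fa$. They therefore approach $\cC$ and are simple. Conversely, by Step 2 and \eqref{aux}, every zero of $1+\fa$ within $\delta_1$ of $-\i\zeta/2$ is a root. So the roots are those attached to $(\tilde w,\tilde I)$, for a label $\tilde I$ whose particles and holes have $|t_n|\le t_*-1/2$.

\emph{Step 4: the label is admissible.} Taking Laplacians in Proposition~\ref{p:rig} shows that $T$ times the counting measure of the roots has, away from $-\i\zeta/2$, the same weak limit as for $\La_\emptyset$. This limit is the image of $\dd t/2\pi$, $t<0$, under $c_\pm$. It is also the limit obtained from all the points $\la_\sg(t_n)$ with $n<0$. Therefore $\tilde I$ has $\mathrm o(1/T)$ particles and holes.

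Now $w=\Phi_{\tilde I}(\tilde w)=\Phi(\tilde w)+\mathrm o(1)\to w_0$, so $Tk\to0$. Relabelling the roots by means of $w$ instead of $\tilde w$ shifts the integers by $\pm k$ and gives an admissible label $I$ with $w=\Phi_I(w)$. By the uniqueness in Proposition~\ref{p:ex}, $w=w_I$ and $\La=\La_I$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:cft}]
Part i) of Theorem~\ref{t:main} is contained in Propositions~\ref{p:ex}--\ref{p:id}. By uniqueness, $\La_I$ does not depend on the auxiliary choice of $t_*$ and $\delta$ when $T$ is small.

Proposition~\ref{p:comp} applies to every sequence. Hence, for small $T$, each eigenvalue satisfying \eqref{big} is some $\La_I$ with $I$ admissible. Proposition~\ref{p:exp} then gives $T|I|\le c^{-1}\ln(1/\varrho)$. This is part ii).

For Theorem~\ref{t:cft} take $\varrho=1/2$. The bound $|r_I(0)|\le\e^{-cT|I|}$ shows that $\La_{\max}=\La_\emptyset$. It also shows that only labels with $|I|\le2\pi x/(cv_F)$ can occur in the stated range. Formulae \eqref{cft1} and \eqref{cft2} hold for these finitely many labels, and \eqref{cft1} decides which of them do occur.
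\end{proof}

\section{The Trotter limit and the correlation functions}\label{s:corr}

\begin{proof}[Proof of Theorem~\ref{t:corr}]
Apply Theorem~\ref{t:main} with $\varrho/2$ and fix $T<T_0$. Constants may now depend on $T$ but not on $N$. The map $\Phi_I$ involves $\ve_N$ only away from $\pm\i\zeta/2$, so it converges as $N\to\infty$. Hence so do $w_I$ and, by \eqref{ev}, $r_I(\xi)$ for $\xi$ near $0$.

The limits of the functions $r_I$ are pairwise distinct. Indeed, by Lemma~\ref{l:hs} and Vitali's theorem, the normalised functions $\La_2$ and $Q/\sinh^N$ converge off $\pm\i\zeta$ and $0$ respectively. The proof of Lemma~\ref{l:uq} uses only large $\Re\la$ and applies to the limits. Equal limits of $r_I$ therefore give proportional limits of $Q/\sinh^N$. These determine the limiting roots and the limit of $w_I$, and hence $I$.

Use the basis of Lemma~\ref{l:hs} and put $\mathsf X=\tq(0)/\La_{\max}(0)$. Its Hilbert--Schmidt norm is bounded in $N$. The resolvent of an operator is bounded in terms of its Hilbert--Schmidt norm and the distance to its spectrum alone \cite{Ba}. By Theorem~\ref{t:main}, the eigenvalue $1$ of $\mathsf X$ is simple and all others have modulus at most $\e^{-cT}$. Consequently $\mathsf X^L$ converges to the projector $\Pi_\emptyset$ on the dominant eigenvector as $L\to\infty$, in trace norm and uniformly in $N$.

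For observables supported on $k$ consecutive sites, the Trotter formula reads \cite{GKS}
\[
\frac{\tr[\e^{-\mathsf H/T}\mathsf O\,\mathsf O'_j]}{\tr\e^{-\mathsf H/T}}
=\lim_{N\to\infty}\frac{\tr\bigl[\widehat{\mathsf O}\,\mathsf X^{j-k}\,\widehat{\mathsf O}'\,\mathsf X^{L-j-k}\bigr]}{\tr\mathsf X^L}.
\]
Here $\widehat{\mathsf O}$ and $\widehat{\mathsf O}'$ are fixed polynomials of degree $k$ in the entries of the monodromy matrix divided by $\La_{\max}(0)$. They are bounded in $N$ by Lemma~\ref{l:hs}. By uniformity, the limits in $L$ and $N$ may be exchanged, here and in the free energy. The correlation function of the infinite chain is thus $\lim_N\tr[\Pi_\emptyset\widehat{\mathsf O}\,\mathsf X^{j-k}\widehat{\mathsf O}']$.

Choose $\varrho'\in\,]\varrho/2,\varrho[$ different from all the $|r_I^\infty|$. The resolvent of $\mathsf X$ is bounded on the circle of radius $\varrho'$ for large $N$. By Theorem~\ref{t:main},
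\[
\mathsf X^j=\sum_{|r_I^\infty|>\varrho'}r_I(0)^j\,\Pi_I+\mathrm O(\varrho^j)
\]
uniformly in $N$, where the $\Pi_I$ are projectors of rank one whose sum is bounded.

Each $\Pi_I$ is bounded as well. Indeed, for a suitable $\xi$ near $0$, the normalised product $\tq(0)\mathsf t_2(\xi)$ of Lemma~\ref{l:hs} has eigenvalues with distinct limits on the ranges of these projectors. Lagrange interpolation then expresses $\Pi_I$ through bounded operators. Along a subsequence, the numbers $r_I(0)^{-k}\tr[\Pi_\emptyset\widehat{\mathsf O}\,\Pi_I\widehat{\mathsf O}']$ converge to constants $A_I$. Setting $A_I=0$ for the remaining labels completes the proof.
\end{proof}

\section*{Conclusion}

We have determined, in the regime \eqref{regime} and at low temperature, all eigenvalues of the quantum transfer matrix that are comparable with the dominant one. The particle-hole picture, the absence of strings and the conformal tower of correlation lengths are therefore properties of the XXZ chain itself, not only of a selected class of solutions.

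Some questions remain. We have not estimated the amplitudes $A_I$, nor shown that a given one is non-zero, and we obtain the thermal form factor series as an asymptotic expansion rather than a convergent one. For rational $\zeta/\pi$ the fusion hierarchy terminates and Step 2 of Lemma~\ref{l:zero} would have to be replaced. For $-1<\Delta<0$ the description (D2) of the dressed energy is not available, and strings are expected to occur \cite{FGK}.

\appendix
\section{Subharmonic functions}

We use the following standard facts; see \cite[Theorem 4.1.9]{Ho} and \cite{Ra}.

\begin{itemize}
\item[(A1)] Let $f_k$ be subharmonic on a connected open set and locally uniformly bounded above. Either $f_k\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $f$. Along it, $\limsup_k\sup_Kf_k\le\sup_Kf$ for each compact set $K$. If the $f_k$ are harmonic, the convergence is locally uniform.
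\item[(A2)] Suppose that three sequences of holomorphic functions add up to zero, and that $T\ln|\cdot|$ of them converge to $f_1,f_2,f_3$ as $T\to0$. Then $f_1\le\max(f_2,f_3)$, with equality almost everywhere on $\{f_2\ne f_3\}$. This follows by passing to a subsequence that converges almost everywhere.
\item[(A3)] An inequality between subharmonic functions that holds almost everywhere holds everywhere. If a sum of two subharmonic functions is harmonic, both are harmonic.
\item[(A4)] The value of a subharmonic function at an end point of a segment is its upper limit along that segment.
\end{itemize}

\end{document}
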